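\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,slashed}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\Dir}{\slashed{\nabla}}
\newcommand{\ks}{\slashed{k}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bS}{\mathbb{S}}

\title[Separation of the Rarita--Schwinger equation]
{Separation of the Rarita--Schwinger equation\\ on rotating black holes in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We separate the Rarita--Schwinger equation on the Kerr--NUT--(A)dS spacetimes of every dimension $D\geq 4$ and for every mass of the field, including the gauge invariant value. The field is obtained from one spinor potential by means of the resolvent of the principal tensor. The potential is a product of two-component functions of one variable, and the separation constants obey two explicit algebraic equations. We also prove that the separated solutions are locally complete: their linear combinations reproduce any finite jet of any solution. The Kerr and five-dimensional Myers--Perry black holes serve as examples.
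\end{abstract}

\maketitle

\section{Introduction}

Most of the exact information about waves near a rotating black hole comes from separation of variables. In four dimensions the massless fields of all the usual spins have long been known to separate on the Kerr background \cite{Teu}, \cite{Guv}. In higher dimensions the place of the Kerr metric is taken by the Myers--Perry metrics \cite{MP} and, more generally, by the Kerr--NUT--(A)dS family \cite{CLP}. These spacetimes carry a closed conformal Killing--Yano two-form, called the principal tensor, which accounts for the integrability of geodesics and the separability of the scalar wave equation \cite{FKK}.

Fields with spin proved to be harder, since rotation couples their polarizations. The Dirac equation was separated in all dimensions by Oota and Yasui \cite{OY}. Cariglia, Krtou\v{s} and Kubiz\v{n}\'ak traced this result to the principal tensor and asked whether the same tensor governs the higher spins \cite{CKK}. Positive answers were found for the Maxwell and Proca fields \cite{Lun}, \cite{FKKS} and for $p$-forms \cite{Lun2}. Very recently the massive spin-two field was separated in four dimensions \cite{DS}, \cite{GSW}, and Lyu and Zhao treated spin two on the Myers--Perry--(A)dS backgrounds of any dimension \cite{LZ}, raising the question of general spin once more. Above spin two the minimally coupled equations are obstructed by the Weyl curvature \cite{AD}. The case left open among the standard field equations is therefore that of spin $3/2$, which describes the gravitino and its Kaluza--Klein excitations. For this field, separation is known on the four-dimensional Kerr background, by the work of G\"uven \cite{Guv} in the massless case and of Tang \cite{Tang} in the massive one, and on static black holes of higher dimension \cite{CCCH}. We know of no such result for rotating black holes with $D>4$.

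Here we solve the spin-$3/2$ problem for all $D\geq 4$, with arbitrary cosmological constant, NUT parameters and field mass. Theorem \ref{sep} reduces the field equations to $[D/2]$ mutually independent pairs of first-order ordinary differential equations. Theorem \ref{compl} shows that no polarization is lost in the reduction. Both results are local. They concern the canonical form of the metric, which covers the Myers--Perry--(A)dS black holes whose rotation parameters are nonzero and distinct in magnitude. We do not discuss boundary conditions or the convergence of mode expansions.

Several ingredients are borrowed. Applying the resolvent of the principal tensor to the derivative of a potential is the idea of \cite{Lun}, \cite{FKKS}; it was extended to spin two in \cite{GSW}, \cite{LZ}. Our description of spinors is a rescaled version of that in \cite{OY}, \cite{CKK}. The new elements are the equations for the spinor potential, their separation, and the proof of completeness by means of exact solutions of high frequency.

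The exposition proceeds from the covariant to the explicit. Sec.~2 introduces the spinor potential on any Einstein manifold with a closed conformal Killing--Yano two-form. In Sec.~3 we separate the variables and give two examples, and in Sec.~4 we prove completeness. The spin connection is computed in Appendix \ref{A}.

\section{Rarita--Schwinger field and the principal tensor}

To treat all signatures at once, we take the metric and the fields to be holomorphic in a complex coordinate domain; a real spacetime is a real slice of this domain. Throughout, $D\geq4$,
$$
R_{ab}=\Lambda g_{ab}\,,\qquad \gamma_a\gamma_b+\gamma_b\gamma_a=2g_{ab}\,,\qquad \Dir=\gamma^a\nabla_a\,.
$$
For a spinor $\chi$ and a spinor-valued one-form $\psi$, the Ricci identity gives
\begin{equation}\label{ricci}
\begin{gathered}
\Dir\nabla_a\chi=\nabla_a\Dir\chi+\tfrac12\Lambda\gamma_a\chi\,,\qquad \Dir^2\chi=\Box\chi-\tfrac14D\Lambda\chi\,,\\
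\nabla^a\Dir\psi_a=\Dir(\nabla\cdot\psi)+\tfrac12\Lambda\,\gamma\cdot\psi\,.
\end{gathered}
\end{equation}

\subsection{Field equations}
The \textit{Rarita--Schwinger equation} of mass $m$ is
$$
\gamma^{abc}\nabla_b\psi_c+m\gamma^{ab}\psi_b=0\,.
$$
Its divergence and $\gamma$-trace combine into $\varkappa\,\gamma\cdot\psi=0$, where
$$
\varkappa=(D-1)m^2+\tfrac14(D-2)^2\Lambda\,.
$$
For $\varkappa\neq0$ the equation is thus equivalent to the system
\begin{equation}\label{RS}
(\Dir-m)\psi_a=0\,,\qquad \gamma\cdot\psi=0\,,
\end{equation}
which implies $\nabla\cdot\psi=0$. For $\varkappa=0$ there is the gauge symmetry $\delta\psi_a=\nabla_a\epsilon-\frac{m}{D-2}\gamma_a\epsilon$. The gauge $\gamma\cdot\psi=0$ is reached locally by solving an inhomogeneous Dirac equation, and we arrive at (\ref{RS}) again. From now on a \textit{solution} means a solution of (\ref{RS}).

\subsection{Spinor potential}
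Let $h$ be a closed conformal Killing--Yano two-form, viewed as a skew endomorphism of the tangent bundle. This means that
\begin{equation}\label{CKY}
(\nabla_Uh)V=g(\xi,V)U-g(U,V)\xi
\end{equation}
for some vector field $\xi$. On one-forms we put $(h\psi)(V)=\psi(hV)$; the spinor index is left untouched. With each spinor $\chi$ we associate
\begin{equation}\label{P}
\eta=\tfrac12(m-\Dir)\chi\,,\qquad (\cP\chi)_a=\nabla_a\chi+\gamma_a\eta\,.
\end{equation}
Relations (\ref{ricci}) and (\ref{CKY}) yield
\begin{align}
(\Dir-m)(\cP\chi)_a&=\gamma_a\big(\tfrac12\Lambda\chi-(\Dir+m)\eta\big)\,,\label{DP}\\
(\Dir-m)(h\psi)_a&=\big(h(\Dir-m)\psi\big)_a+\xi_a\,\gamma\cdot\psi-\gamma_a\psi(\xi)\,.\label{Dh}
\end{align}
We call $\chi$ a \textit{potential} of $\psi$ with parameter $\la\in\mathbb C$ if
\begin{equation}\label{ans}
(h-\la)\psi=\cP\chi\,.
\end{equation}

\begin{proposition}\label{pot}
Suppose that $h-\la$ is invertible. The field $\psi$ defined by (\ref{ans}) is a solution if and only if $\gamma\cdot\psi=0$ and
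\begin{equation}\label{Z}
Z:=\Lambda\chi-2(\Dir+m)\eta+2\psi(\xi)=0\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $\gamma\cdot\psi=0$ and apply $\Dir-m$ to (\ref{ans}). By (\ref{DP}) and (\ref{Dh}), $\big((h-\la)(\Dir-m)\psi\big)_a=\frac12\gamma_aZ$.
\end{proof}

The next two propositions explain the meaning of $\la$. They are not used in the proofs of the theorems. Their spin-two counterparts can be found in \cite{GK}, \cite{DS}, \cite{GSW}.

\begin{proposition}
Let $\varkappa\neq0$. For every solution $\psi$ there is a unique spinor $\chi$ such that $\mathcal Q\psi=h\psi-\cP\chi$ is a solution, and $\chi$ is a first-order differential expression in $\psi$. Thus $\mathcal Q$ is a symmetry operator, and a solution admits a potential with parameter $\la$ exactly when $\mathcal Q\psi=\la\psi$.
\end{proposition}

\begin{proof}
Put $\varphi_1=\gamma\cdot h\psi$, $\varphi_2=\nabla\cdot(h\psi)+\psi(\xi)$ and $w=m^2+\frac14(D-2)\Lambda$. If $\mathcal Q\psi$ is a solution, then $Z=0$, and the $\gamma$-trace and divergence of $\mathcal Q\psi$ give
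\begin{equation}\label{alg}
\varphi_1=m\chi+(D-2)\eta\,,\qquad \varphi_2=w\chi-m\eta\,.
\end{equation}
This linear system has determinant $-\varkappa$, so $\chi$ is unique. Conversely, define $\chi$ and $\eta$ by (\ref{alg}). The $\gamma$-trace and divergence of (\ref{Dh}) read
$$
\Dir\varphi_1=2\varphi_2-m\varphi_1+(D-2)\psi(\xi)\,,\qquad
\Dir\varphi_2=m\varphi_2-m\psi(\xi)-\tfrac12\Lambda\varphi_1\,.
$$
In terms of $Z'=(\Dir-m)\chi+2\eta$ they become $2mZ'=(D-2)Z$ and $2wZ'=-mZ$. Since $\varkappa\neq0$, we get $Z=Z'=0$. Hence $\eta$ is given by (\ref{P}), and $\mathcal Q\psi$ is a solution by (\ref{DP}), (\ref{Dh}) and (\ref{alg}).
\end{proof}

\subsection{Conserved current}
The dual spinors form a Clifford module with generators $-\gamma_a^T$. A solution $\bar\psi$ in this module and a solution $\psi$ in the original one define the conserved presymplectic current $j^b(\bar\psi,\psi)=\bar\psi^a\gamma^b\psi_a$.

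\begin{proposition}
If the solutions $\psi$ and $\bar\psi$ have potentials $\chi$ and $\bar\chi$ with parameters $\la$ and $\la'$, then
$$
(\la+\la')\,j^b=\nabla_a\big(\bar\psi^b\gamma^a\chi-\bar\psi^a\gamma^b\chi+\bar\chi\gamma^a\psi^b-\bar\chi\gamma^b\psi^a\big)\,.
$$
For $\la+\la'\neq0$ the flux of $j$ is therefore a boundary term.
\end{proposition}

\begin{proof}
The field equations for $\bar\psi$ give
$$
j^b(\bar\psi,\cP\chi)=\bar\psi^a\gamma^b\nabla_a\chi+\bar\psi^b(m-\Dir)\chi=\nabla_a(\bar\psi^a\gamma^b\chi-\bar\psi^b\gamma^a\chi)\,,
$$
and similarly for $j(\cP\bar\chi,\psi)$. Since $h$ is skew, $j(\bar\psi,h\psi)+j(h\bar\psi,\psi)=0$. Now substitute (\ref{ans}).
\end{proof}

\section{Separation of variables}

\subsection{Kerr--NUT--(A)dS geometry}
Write $D=2n+\ep$ with $\ep\in\{0,1\}$. The coordinates are $x_1,\dots,x_n$ and $\tau_0,\dots,\tau_{n-1+\ep}$. We use the inverse metric
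\begin{equation}\label{metric}
g^{-1}=\sum_{\mu=1}^n\frac1{U_\mu}\Big(\frac{W(x_\mu)^2}{X_\mu}-X_\mu\partial_{x_\mu}^2\Big)+\frac{\ep\,\partial_{\tau_n}^2}{\alpha^2x_1^2\cdots x_n^2}\,,
\end{equation}
where $\alpha\neq0$, $b_\mu$, $c_l$ are constants and
\begin{gather*}
U_\mu=\prod_{\nu\neq\mu}(x_\nu^2-x_\mu^2)\,,\qquad W(z)=\sum_{l=0}^{n-1+\ep}(-z^2)^{n-1-l}\partial_{\tau_l}\,,\\
X_\mu=Y(x_\mu)+b_\mu x_\mu^{1-\ep}\,,\qquad Y(z)=\sum_{l=0}^nc_lz^{2l}-\frac{\ep\alpha^2}{z^2}\,.
\end{gather*}
This is the canonical metric of \cite{CLP}, \cite{FKK}, up to an overall sign and a factor $i$ in the coordinates $\tau_l$. It is Einstein with $\Lambda=(-1)^{n-1}(D-1)c_n$, and the $b_\mu$ are its mass and NUT parameters. We work in a product of simply connected domains where the $x_\mu^2$ are distinct and nonzero and $X_\mu\neq0$, and we fix the roots $\sqrt{X_\mu}$.

Introduce the frame $e_A$, $A=\pm1,\dots,\pm n,0$, by
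$$
e_{\pm\mu}=\pm\partial_{x_\mu}+\frac{W(x_\mu)}{X_\mu}\,,\qquad e_0=\frac{\partial_{\tau_n}}{\alpha^2}\,,
$$
and put $x_{-\mu}=-x_\mu$, $x_0=0$. All terms with the frame index $0$ are absent for $\ep=0$. Sums over frame indices are always written out. With $Q_\mu=X_\mu/U_\mu$ and $Q_0=\alpha^2/(x_1^2\cdots x_n^2)$, the nonzero components of $g^{-1}$ are $g^{\mu,-\mu}=Q_\mu/2$ and $g^{00}=Q_0$. The principal tensor \cite{FKK} is given by $he_A=x_Ae_A$. It satisfies (\ref{CKY}) with the Killing vector
\begin{equation}\label{xi}
\xi=\partial_{\tau_0}=\frac12\sum_\mu Q_\mu(e_\mu+e_{-\mu})+Q_0e_0\,,\qquad g(\xi,e_A)=1\,.
\end{equation}

\subsection{Spinors as functions of signs}
We label the $2^n$ components of a spinor by $\sigma\in\{\pm1\}^n$ and set $z_\mu=\sigma_\mu x_\mu$. Functions of $\sigma$ and $x$ act on spinors by multiplication. For such a function $F$, let $F^{(\mu)}$ denote the result of the flip $\sigma_\mu\mapsto-\sigma_\mu$. Define
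\begin{gather*}
\Pi(z)=\prod_\mu(z-z_\mu)\,,\qquad V_\mu=\prod_{\nu\neq\mu}(z_\mu-z_\nu)\,,\qquad E_\mu=\frac{\partial}{\partial z_\mu}+\frac{W(x_\mu)}{X_\mu}\,,\\
S_\mu\chi=\sqrt{X_\mu}\,\chi^{(\mu)}\,,\qquad \Gamma_\mu=\frac{S_\mu}{V_\mu}\,,\qquad \Gamma_0=-\frac{\ep\alpha}{\Pi(0)}\,.
\end{gather*}
Here $\partial/\partial z_\mu=\sigma_\mu\partial_{x_\mu}$, and \textit{a denominator always stands to the left of the operator in the numerator}. Since $V_\mu V_\mu^{(\mu)}=U_\mu$ and $V_\mu V_\nu^{(\mu)}=-V_\nu V_\mu^{(\nu)}$ for $\mu\neq\nu$, the operators $\Gamma_0,\dots,\Gamma_n$ anticommute, and their squares are $Q_0,\dots,Q_n$. Therefore
$$
\gamma^{\pm\mu}=\tfrac12(1\pm\sigma_\mu)\Gamma_\mu\,,\qquad \gamma^0=\Gamma_0
$$
are Dirac matrices in our frame, and $\gamma_{\pm\mu}=2\gamma^{\mp\mu}/Q_\mu$. In odd dimensions the two signs of $\alpha$ give the two irreducible Clifford modules.

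\begin{proposition}\label{conn}
In this representation $(\nabla_A\chi)(\sigma)=(E_\mu\chi)(\sigma)$ for $A=\sigma_\mu\mu$. The operators $\cD_\mu=\gamma^\mu\nabla_\mu+\gamma^{-\mu}\nabla_{-\mu}$ and $\cD_0=\gamma^0\nabla_0$ are
\begin{equation}\label{Dmu}
\cD_\mu=\frac{E_\mu S_\mu}{V_\mu}-\sum_{\nu\neq\mu}\frac{\Gamma_\mu+\Gamma_\nu}{z_\mu-z_\nu}-\frac{\Gamma_0}{z_\mu}\,,\qquad
\cD_0=\Gamma_0e_0+\frac\ep2\sum_\mu\frac{\Gamma_0+\Gamma_\mu}{z_\mu}\,.
\end{equation}
\end{proposition}

The proof is given in Appendix \ref{A}. We shall apply these operators to the products
\begin{equation}\label{prod}
\chi(\sigma)=\exp\Big(\sum_lL_l\tau_l\Big)\prod_{\mu=1}^nf_\mu^{\sigma_\mu}(x_\mu)\,,\qquad L_l\in\mathbb C\,.
\end{equation}
On them $W(z)$ becomes the function $\sum_lL_l(-z^2)^{n-1-l}$, and $e_0$ becomes the number $q=\ep L_n/\alpha^2$. Summing (\ref{Dmu}), we find
\begin{equation}\label{Dirac}
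\Dir=\sum_\mu\frac1{V_\mu}\Big(E_\mu+\frac{\ep}{2z_\mu}\Big)S_\mu+H\,,\qquad H=\Gamma_0\Big(q-\frac12\sum_\mu\frac1{z_\mu}\Big)\,.
\end{equation}

\subsection{Separated solutions}
Choose $\la\neq0$ and constants $p_0,\dots,p_{n-1}$, and put
\begin{equation}\label{poly}
\begin{aligned}
P(z)&=mz^n+\sum_{l=0}^{n-1}p_lz^l+\ep\alpha\Big(\frac{2\la q+3}{2z}-\frac{\la}{2z^2}\Big)\,,\\
J(z)&=4\la W(z)+(1-\ep)Y(z)-zY'(z)\,.
\end{aligned}
\end{equation}

\begin{thm}\label{sep}
Let the constants satisfy
\begin{equation}\label{spec}
2\la P'(\la)+\ep P(\la)=0\,,\qquad P(\la)P(-\la)=J(\la)\,,
\end{equation}
and let each pair $f_\mu^\pm(x)$ solve the ordinary differential equations
\begin{equation}\label{ODE}
\Big(\pm\frac{d}{dx}+\frac{W(x)}{X_\mu}\pm\frac{\ep}{2x}-\frac1{\pm x-\la}\Big)\big(\sqrt{X_\mu}\,f_\mu^\mp\big)=\frac{P(\pm x)}{\pm x-\la}\,f_\mu^\pm\,.
\end{equation}
Then $\psi=(h-\la)^{-1}\cP\chi$, with $\chi$ given by (\ref{prod}), solves the Rarita--Schwinger system (\ref{RS}).
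\end{thm}

Conditions (\ref{spec}) leave $D-1$ free constants, counting the $L_l$, and do not involve the parameters $b_\mu$.

\begin{proof}
We show that (\ref{ODE}) alone implies
\begin{equation}\label{goal}
\gamma\cdot\psi=-\frac{2\la P'(\la)+\ep P(\la)}{2\la\Pi(\la)}\,\chi\,,\qquad
Z=\frac{J(\la)-P(\la)P(-\la)}{\Pi(\la)\Pi(-\la)}\,\chi\,.
\end{equation}
The theorem then follows from Proposition \ref{pot}. Set $\Phi(z)=P(z)/(z-\la)$ and
\begin{gather*}
u_\mu=z_\mu-\la\,,\qquad \bar u_\mu=-z_\mu-\la\,,\qquad T_\mu=\frac{\Phi(z_\mu)}{V_\mu}\,,\qquad \varrho=\frac{P(\la)}{\Pi(\la)}\,,\\
G_\mu=\frac{\Gamma_\mu}{u_\mu}\,,\qquad G_0=-\frac{\Gamma_0}{\la}\,,\qquad \vartheta=\varrho-G_0\,,\qquad X_\mu'=\frac{\partial X_\mu}{\partial z_\mu}\,.
\end{gather*}
Of these, only $G_1,\dots,G_n$ contain flips. Equations (\ref{ODE}) say that
\begin{equation}\label{ode1}
\frac1{V_\mu}\Big(E_\mu+\frac\ep{2z_\mu}\Big)S_\mu\chi=(T_\mu+G_\mu)\chi\,.
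\end{equation}
Applying $\Gamma_\mu$ and using $S_\mu E_\mu S_\mu=2W(z_\mu)-\frac12X_\mu'-X_\mu E_\mu$, we obtain the equivalent form
\begin{equation}\label{ode2}
Q_\mu E_\mu\chi=\frac1{U_\mu}\Big(2W(z_\mu)-\frac{X'_\mu}2-\frac{X_\mu}{\bar u_\mu}-\frac{\ep X_\mu}{2z_\mu}\Big)\chi-T_\mu^{(\mu)}\Gamma_\mu\chi\,.
\end{equation}

\textit{Step 1: four sums.} Near the origin $\Phi=\ep\alpha\big(\frac1{2z^2}-\frac{q+1/\la}{z}\big)+O(1)$. So for any $F(z)$ regular there,
$$
-\operatorname{Res}_{z=0}\,(F\Phi/\Pi)=F(0)(G_0-H)+\tfrac12F'(0)\Gamma_0\,.
$$
The residue theorem for $F\Phi/\Pi$ with $F=1$, $F=\frac1{z-\la}$ and $F=\frac{\la-z}{\la+z}$ gives
\begin{align}
\sum_\mu T_\mu&=m-\vartheta-H\,,\label{I}\\
\sum_\mu\frac{T_\mu+\varrho}{u_\mu}&=-\frac{P'(\la)}{\Pi(\la)}+\frac H\la-\frac{G_0}{2\la}\,,\label{II}\\
\sum_\mu\frac{u_\mu}{\bar u_\mu}T_\mu&=\frac{P(-\la)}{\Pi(-\la)}-m-H+2G_0\,.\label{III}
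\end{align}
The function $J$ is even, with leading term $-(D-1)c_nz^{2n}$ and polar part $-2\ep\alpha^2(2\la q+1)/z^2$. The residue theorem in the variable $z^2$ gives
\begin{equation}\label{IV}
\sum_\mu\frac{J(z_\mu)}{U_\mu(z_\mu^2-\la^2)}=\frac{J(\la)}{\Pi(\la)\Pi(-\la)}-\Lambda+2(2\la q+1)G_0^2\,.
\end{equation}

\textit{Step 2: the $\gamma$-trace.} By (\ref{Dirac}), (\ref{ode1}) and (\ref{I}),
\begin{equation}\label{eta}
2\eta=\Big(\vartheta-\sum_\mu G_\mu\Big)\chi\,.
\end{equation}
Let $\zeta_\mu=\gamma^\mu\psi_\mu+\gamma^{-\mu}\psi_{-\mu}$ and $\zeta_0=\gamma^0\psi_0$. Since $\psi_A=(\nabla_A\chi+\gamma_A\eta)/(x_A-\la)$, we have $\zeta_\mu=(\cD_\mu\chi+2\eta)/u_\mu$ and $\zeta_0=-(\cD_0\chi+\ep\eta)/\la$. Substitution of (\ref{Dmu}), (\ref{ode1}) and (\ref{eta}) yields
\begin{align*}
\zeta_\mu&=\Big[\frac{T_\mu+\varrho}{u_\mu}-\sum_{\nu\neq\mu}\frac{G_\mu+G_\nu}{z_\mu-z_\nu}-\frac{\ep G_\mu+2G_0}{2z_\mu}\Big]\chi\,,\\
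\zeta_0&=\Big[qG_0-\frac{\ep\vartheta}{2\la}+\sum_\mu\frac{\ep G_\mu+G_0}{2z_\mu}\Big]\chi\,.
\end{align*}
In the sum $\gamma\cdot\psi=\zeta_0+\sum_\mu\zeta_\mu$ all flips cancel, and (\ref{II}) gives the first identity in (\ref{goal}).

\textit{Step 3: the spinor $Z$.} Note that $\Gamma_\mu\gamma^{\pm\mu}=\frac12(1\mp\sigma_\mu)Q_\mu$ and $(1\pm\sigma_\mu)\gamma_{\pm\mu}=0$. Together with (\ref{xi}) and Proposition \ref{conn}, this shows that
$$
2\psi(\xi)=\sum_\mu\Big(\frac{Q_\mu}{u_\mu}E_\mu\chi+\Gamma_\mu\zeta_\mu\Big)+2\Gamma_0\zeta_0\,.
$$
Hence
$$
Z=\Lambda\chi-(\Dir+m)(\vartheta\chi)+2\Gamma_0\zeta_0+\sum_\mu\Big((\Dir+m)(G_\mu\chi)+\frac{Q_\mu}{u_\mu}E_\mu\chi+\Gamma_\mu\zeta_\mu\Big).
$$
We have $\varrho^{(\mu)}=\varrho u_\mu/\bar u_\mu$ and $G_0^{(\mu)}=-G_0$. Also, (\ref{ode1}) remains valid with $S_\nu\chi$, $\nu\neq\mu$, in place of $\chi$. The Leibniz rule then gives
\begin{align*}
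\Dir(\vartheta\chi)&=\Big[H\vartheta+\sum_\mu\vartheta^{(\mu)}T_\mu+\sum_\mu\Big(\frac{\vartheta^{(\mu)}}{u_\mu}+\frac{\varrho^{(\mu)}}{\bar u_\mu}-\frac{G_0}{z_\mu}\Big)\Gamma_\mu\Big]\chi\,,\\
\Dir(G_\mu\chi)&=\Big[\Big(H-\sum_{\nu\neq\mu}T_\nu^{(\mu)}\Big)G_\mu+\sum_{\nu\neq\mu}\Big(G_\nu G_\mu-\frac{\Gamma_\nu G_\mu}{z_\mu+z_\nu}\Big)\\
&\qquad+\frac{Q_\mu}{\bar u_\mu}\Big(E_\mu+\frac{\ep}{2z_\mu}+\frac{X'_\mu}{X_\mu}+\frac1{\bar u_\mu}-\sum_{\nu\neq\mu}\frac1{z_\mu+z_\nu}\Big)\Big]\chi\,,
\end{align*}
while Step 2 gives
\begin{align*}
\Gamma_\mu\zeta_\mu&=\Big[\Big(\frac{T_\mu^{(\mu)}+\varrho^{(\mu)}}{\bar u_\mu}-\frac{G_0}{z_\mu}\Big)\Gamma_\mu+\sum_{\nu\neq\mu}\frac{\Gamma_\mu G_\nu}{z_\mu+z_\nu}\\
&\qquad+\frac{Q_\mu}{\bar u_\mu}\Big(\frac\ep{2z_\mu}+\sum_{\nu\neq\mu}\frac1{z_\mu+z_\nu}\Big)\Big]\chi\,,\\
2\Gamma_0\zeta_0&=\Big[G_0(4q\Gamma_0-2H+\vartheta)+\sum_\mu\frac{\Gamma_0}{z_\mu}G_\mu\Big]\chi\,.
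\end{align*}
Insert these expressions into $Z$, eliminate $E_\mu\chi$ by (\ref{ode2}), and sort the terms by the number of flips.

The terms with two flips cancel: those with denominator $z_\mu+z_\nu$ occur twice with opposite signs, and the $G_\mu$ anticommute. The coefficient of $\Gamma_\mu\chi$ is
$$
\frac1{u_\mu}\Big[\Big(m-\vartheta-\sum_\nu T_\nu\Big)^{(\mu)}+H+\frac{\Gamma_0}{z_\mu}\Big]=\frac1{u_\mu}\Big[H^{(\mu)}+H+\frac{\Gamma_0}{z_\mu}\Big]=0\,,
$$
by (\ref{I}) and the definition of $H$. Among the terms without flips, the coefficient of $\chi/U_\mu$ is, with the index $\mu$ omitted,
$$
\Big(\frac1u+\frac1{\bar u}\Big)\Big(2W-\frac{X'}2-\frac X{\bar u}-\frac{\ep X}{2z}\Big)+\frac1{\bar u}\Big(\frac{\ep X}z+X'+\frac X{\bar u}\Big)=\frac{J(z)}{z^2-\la^2}\,.
$$
Here we used that $(1-\ep)X-zX'$ does not depend on $b_\mu$. The other terms without flips have the coefficient
\begin{multline*}
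\Lambda-(m+H)\vartheta-\sum_\mu\Big(\varrho\,\frac{u_\mu}{\bar u_\mu}+G_0\Big)T_\mu+G_0(4q\Gamma_0-2H+\vartheta)\\
=\Lambda-\frac{P(\la)P(-\la)}{\Pi(\la)\Pi(-\la)}-2(2\la q+1)G_0^2\,,
\end{multline*}
by (\ref{I}) and (\ref{III}). Adding (\ref{IV}), we obtain the second identity in (\ref{goal}).
\end{proof}

Both the resolvent of $h$ and equations (\ref{ODE}) have poles at $x_\mu=\pm\la$. These do not affect the solutions.

\begin{proposition}
Under conditions (\ref{spec}), the fields $\chi$ and $\psi$ extend holomorphically across the hypersurfaces $x_\mu=\pm\la$ of the coordinate domain.
\end{proposition}

\begin{proof}
Fix $\mu$ and the sign $\sigma$ for which $u=z-\la$ vanishes. Put $f=f^\sigma$ and $y=\sqrt X f^{-\sigma}$. By (\ref{ode1}) and (\ref{ode2}), the system (\ref{ODE}) reads
$$
u\Big(E+\frac\ep{2z}\Big)y=y+Pf\,,\qquad XEf=\Big(2W-\frac{X'}2-\frac X{\bar u}-\frac{\ep X}{2z}\Big)f-\Phi(-z)y\,.
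$$
It is Fuchsian at $u=0$, with exponents $0$ and $1$. Let us solve it by power series. At order zero the first equation gives $y(\la)=-P(\la)f(\la)$, and then the second gives $2\la XEf=(J(\la)-P(\la)P(-\la))f=0$ at $u=0$. The only obstruction arises at order one in the first equation. It equals $PEf+(P'+\ep P/2\la)f$ at $u=0$, and so it vanishes. Thus $f(\la)$ and $y'(\la)$ are free, and all solutions are holomorphic.

It follows that $\psi$ has at most a simple pole. By the first equation in (\ref{RS}), its residue is annihilated by Clifford multiplication by the non-null covector $dx_\mu$. Hence the residue is zero.
\end{proof}

\begin{rem}\label{gauge}
Let $\varkappa=0$. The residual gauge modes are $\psi=\cP\chi$ with $\Dir\chi=\frac{Dm}{D-2}\chi$; they are solutions by (\ref{DP}). By (\ref{Dirac}) and the residue theorem, this Dirac equation holds for the product (\ref{prod}) if
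\begin{equation}\label{OY}
\begin{gathered}
\Big(E_\mu+\frac\ep{2z_\mu}\Big)S_\mu\chi=\Psi(z_\mu)\chi\,,\\
\Psi(z)=\frac{Dm}{D-2}z^{n-1}+\sum_{l=0}^{n-2}\Psi_lz^l+\ep\alpha\Big(\frac1{2z^2}-\frac qz\Big)\,,
\end{gathered}
\end{equation}
which is the separation found in \cite{OY}. When $\varkappa=0$ we count these modes among the \textit{separated solutions}, with $\la=\infty$.

Gauge modes are easy to detect. For $A=\sigma_\mu\mu$ and $B=\sigma_\nu\nu$, $\mu\neq\nu$, the quantity $e_A\psi_B(\sigma)-e_B\psi_A(\sigma)$ is gauge invariant by Proposition \ref{conn}. On the solutions of Theorem \ref{sep} it takes the factorized value $(z_\mu-z_\nu)E_\mu E_\nu\chi/(u_\mu u_\nu)$.
\end{rem}

\subsection{Example: four and five dimensions}
The Kerr metric of mass $M$ and rotation parameter $a$ corresponds to
$$
x_1=r\,,\quad x_2=ia\cos\theta\,,\quad Y=z^2+a^2\,,\quad b_1=-2M\,,\quad b_2=0\,.
$$
A mode $e^{-i\omega t+ij\varphi}$ in Boyer--Lindquist coordinates has $W(z)=i\big((z^2+a^2)\omega-aj\big)$. The first condition in (\ref{spec}) gives $P=m(z-\la)^2+\rho$, and the second becomes
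$$
\rho(\rho+4m\la^2)=4i\la\big((\la^2+a^2)\omega-aj\big)+a^2-\la^2\,.
$$
The radial and the angular equations are both of the form (\ref{ODE}), with the same point $(\la,\rho)$ of this curve.

For the five-dimensional Myers--Perry metric with rotation parameters $a_1,a_2$ we take $x_1=r$, $x_2^2=-a_1^2\cos^2\theta-a_2^2\sin^2\theta$ and
$$
Y=z^{-2}(z^2+a_1^2)(z^2+a_2^2)\,,\quad \alpha=\pm ia_1a_2\,,\quad b_1=-2M\,,\quad b_2=0\,.
$$
A mode of frequency $\omega$ and azimuthal numbers $j_1,j_2$ has
$$
L_0=-i\omega\,,\quad L_1=i\big((a_1^2+a_2^2)\omega-a_1j_1-a_2j_2\big)\,,\quad q=i\Big(\omega-\frac{j_1}{a_1}-\frac{j_2}{a_2}\Big)\,.
$$
Conditions (\ref{spec}) reduce to $p_0=\alpha q-3p_1\la-5m\la^2$ and the plane cubic
$$
8m^2\la^3+(12mp_1+2L_0)\la^2+(4p_1^2-4\alpha qm+1)\la=4\alpha qp_1-2\alpha m+2L_1\,.
$$

\section{Completeness of the separated solutions}

Fix a point $o$ of the coordinate domain.

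\begin{thm}\label{compl}
For every $N\geq0$ and every solution $\psi$ of (\ref{RS}) near $o$, some finite linear combination of separated solutions has the same $N$-jet at $o$ as $\psi$.
\end{thm}

Only the Taylor series of $\psi$ enters the proof, so the theorem also applies to smooth solutions on a real slice. The separation constants are allowed to be complex. We first describe the polarizations admitted by the symbol of (\ref{RS}), and then obtain all of them from separated solutions of high frequency.

\subsection{Polarization spaces}
Let $\bS$ and $T^*$ be the spaces of spinors and covectors at $o$. The symbol of $\cP$ at $k\in T^*$ is
$$
\pi s=k\otimes s-\tfrac12\gamma\,\ks s\,,\qquad s\in\bS\,.
$$
It is injective for $k\neq0$, because $\gamma\cdot\pi s=(1-D/2)\ks s$. For a nonzero null covector, $\ker\ks=\operatorname{im}\ks$ has dimension $2^{n-1}$. We define the \textit{polarization space}
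$$
\cN(k)=\{v\in T^*\otimes\ker\ks\;:\;\gamma\cdot v=0\}\,.
$$
Its elements satisfy $k\cdot v=0$. The $\gamma$-trace $T^*\otimes\ker\ks\to\bS$ is onto. Indeed, a unit covector orthogonal to $k$ maps $\ker\ks$ onto itself, and a covector not orthogonal to $k$ maps it onto a complement. So the spaces $\cN(k)$ form a vector bundle of rank $(D-2)2^{n-1}$ over the punctured null cone.

\begin{lemma}\label{div}
Let $\ell(k)$ be a linear form depending on $k\in T^*$ as a homogeneous polynomial.
\begin{itemize}
\item[(a)] If $\ell(k)$ is a form on $\bS$ vanishing on $\ker\ks$ for all null $k\neq0$, then $\ell(k)=\ell'(k)\ks$.
\item[(b)] If $\ell(k)$ is a form on $T^*\otimes\bS$ vanishing on $\cN(k)$ for all null $k\neq0$, then $\ell(k)v=\ell_1(k)(\ks v)+\ell_2(k)(\gamma\cdot v)$.
\end{itemize}
Here $\ell'$, $\ell_1$ and $\ell_2$ are again homogeneous polynomials.
\end{lemma}

\begin{proof}
(a) The product $\ell(k)\ks$ vanishes on the cone, so it equals $k^2\ell'(k)$. Multiply by $\ks$ and cancel $k^2$.

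(b) On $T^*\otimes\ker\ks$ the form $\ell(k)$ factors uniquely as $\ell_2(k)(\gamma\cdot v)$, and $\ell_2$ is regular and homogeneous on the punctured cone. A nondegenerate quadric cone in $D\geq3$ variables is normal, so $\ell_2$ extends to a homogeneous polynomial. Apply (a) to each component of the difference.
\end{proof}

If $\la$ is not an eigenvalue of $h$ at $o$, we put $\cN_\la=\cN(k)\cap(h-\la)^{-1}\pi\bS$.

\begin{lemma}\label{indep}
Let $k^2=0$ and $(hk)^2\neq0$. Suppose that $v_i\in\cN_{\la_i}$ for finitely many distinct $\la_i$, that $s'\in\ker\ks$, and that $\sum_iv_i+hk\otimes s'\in\pi\bS$. Then all $v_i=0$ and $s'=0$.
\end{lemma}

\begin{proof}
We first show that $\cN_\la=0$ for large $\la$. Let $v=(h-\la)^{-1}\pi s\in\cN(k)$ and $w_\pm=(\pm h-\la)^{-1}k$. The equations $k\cdot v=0$ and $\gamma\cdot v=0$ read
$$
2(k\cdot w_-)s=\slashed w_-\ks s\,,\qquad 2\slashed w_+s=\Theta\,\ks s\,,
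$$
where $\Theta=\gamma\cdot(h-\la)^{-1}\gamma=-D/\la+O(\la^{-2})$. Thus $\ks s$ is annihilated by $\slashed w_+\slashed w_--(k\cdot w_-)\Theta$. Expand in $1/\la$, using $k\cdot hk=0$ and $k\cdot h^2k=-(hk)^2$. We get
$$
k\cdot w_-=\frac{(hk)^2}{\la^3}+O(\la^{-4})\,,\qquad \slashed w_+\slashed w_-\big|_{\ker\ks}=-\frac{3(hk)^2}{\la^4}+O(\la^{-5})\,.
$$
On $\ker\ks$ our operator therefore equals $(D-3)(hk)^2\la^{-4}+O(\la^{-5})$, and it is injective for large $\la$. Hence $\ks s=0$, and then $s=0$.

Now consider $v(\la)=k\otimes s'+\sum_iv_i/(\la_i-\la)\in\cN(k)$. Modulo $\pi\bS$ we have $(h-\la)v(\la)\equiv hk\otimes s'+\sum_iv_i\equiv0$. So the rational function $v(\la)$ vanishes for all large $\la$, and the claim follows.
\end{proof}

\subsection{Solutions of high frequency}\label{hf}
We say that a family of fields $\chi_t$, $t\to\infty$, \textit{oscillates} with covector $k$ and amplitude $s$ if
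$$
\partial^I\chi_t(o)=t^{|I|}\big(k^Is+O(1/t)\big)
$$
for every multi-index $I$. Write $k_A=k(e_A)$, and let $K_\mu=k_{\sigma_\mu\mu}S_\mu$ be the symbol of $E_\mu S_\mu$ at $o$. Then $\ks=\sum_\mu K_\mu/V_\mu+\Gamma_0k_0$.

Oscillating products are produced as follows. Suppose that $L_l=tk(\partial_{\tau_l})+O(1)$, and that near the points $\pm x_\mu(o)$ we have, uniformly, $\Phi=t\tilde\phi+O(1)$ and $1/(z-\la)=O(1)$. Let $s=s_1\otimes\cdots\otimes s_n\neq0$ satisfy
\begin{equation}\label{eig}
K_\mu s=\tilde\phi(z_\mu)s\,,\qquad \mu=1,\dots,n\,.
\end{equation}
The system (\ref{ODE}) has the form $f_\mu'=(tB_\mu(x)+O(1))f_\mu$, and (\ref{eig}) says that $B_\mu s_\mu=k(\partial_{x_\mu})s_\mu$ at $o$. Repeated differentiation shows that the product solution with $\chi_t(o)=s$ oscillates with covector $k$ and amplitude $s$. The same holds for (\ref{OY}), with $\Psi$ in place of $\Phi$.

Given $k$, let $\cK(z)=\sum_{l=0}^{n-1}\cK_lz^{2l}-\ep\alpha^2k_0^2/z^2$ be determined by $\cK(x_\mu)=X_\mu k_\mu k_{-\mu}$ at $o$. Lagrange interpolation gives $\cK_{n-1}=(-1)^{n-1}k^2$. For a generic null $k$ there are exactly $2^{n-1}$ Laurent polynomials
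$$
\phi(z)=\sum_{l=0}^{n-2}\phi_lz^l-\frac{\ep\alpha k_0}{z}\qquad\text{with}\qquad\phi(z)\phi(-z)=\cK(z)\,.
$$
Indeed, one picks a root from each of the $n-2+\ep$ pairs of opposite roots of $\cK$ and, for $\ep=0$, an overall sign. Write $a_\phi=\phi_{n-2}$.

For $\tilde\phi=\phi$, each of the $2\times2$ systems in (\ref{eig}) has zero determinant. So (\ref{eig}) has a product solution $s_\phi\neq0$. By the residue theorem,
\begin{equation}\label{sphi}
\ks s_\phi=0\,,\qquad \gamma\cdot(hk\otimes s_\phi)=\sum_\mu\frac{z_\mu\phi(z_\mu)}{V_\mu}s_\phi=a_\phi s_\phi\,.
\end{equation}
In particular, $(hk)^2=a_\phi^2$. By Lagrange interpolation, the matrix $\sum_\mu\frac{\Pi(z)z_\mu^\ep}{(z-z_\mu)V_\mu}K_\mu$ acts on $s_\phi$ as the number $z^\ep\phi(z)$. These numbers are distinct for generic $z$. Hence the $s_\phi$ form a basis of $\ker\ks$.

We shall also need the polynomial $\phi^\sharp=(1+\ep)\phi+2z\phi'$, of degree $n-2$, and the following equation for a number $\beta$:
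\begin{equation}\label{quad}
\theta(2m-2\beta-\theta)+\frac{4k(\xi)}{a_\phi}\beta-\Lambda=0\,,\qquad \theta:=-\frac{2(m+\beta)}{D-2}\,.
\end{equation}
It is quadratic, with leading coefficient $4(D-3)/(D-2)^2$ and constant term $-4\varkappa/(D-2)^2$.

We call a null covector \textit{regular} if, for every $\phi$, we have $a_\phi\neq0$, the roots of (\ref{quad}) are distinct, and the polynomials $z^{2\ep}\cK$ and $\phi^\sharp$ have simple roots different from $0$ and $\pm x_\mu(o)$. Regular covectors form a nonempty open subset of the cone. To see this, note that every $\cK$ with $\cK_{n-1}=0$ comes from a null covector, that the map $\phi\mapsto\cK$ has finite fibers, and that $\phi\mapsto\phi^\sharp$ is onto the polynomials of degree at most $n-2$. So the conditions not involving (\ref{quad}) hold for generic $\cK$. The rescaling $k_{\pm1}\mapsto c^{\pm1}k_{\pm1}$ then varies $k(\xi)$ at fixed $\cK$, which separates the roots of (\ref{quad}).

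For a regular $k$ and each $\phi$ we construct families of three types.

\smallskip
\textit{Types I and II.} For type I, let $\la$ be a root of $\phi$ and put $P_0=(z-\la)\phi$. For type II, let $\la$ be a root of $\phi^\sharp$ and put $P_0=-(z+\la)\phi$. In both cases $2\la P_0'(\la)+\ep P_0(\la)=0$, and exactly one of the numbers $P_0(\pm\la)$ vanishes. Let $W_k$ be the function $W$ for $L_l=k(\partial_{\tau_l})$. Choose $P_1$ of the form (\ref{poly}) with $q=0$ such that
$$
2\la P_1'(\la)+\ep P_1(\la)=0\,,\qquad P_0(\la)P_1(-\la)+P_1(\la)P_0(-\la)=4\la W_k(\la)\,.
$$
These are two independent linear equations for $p_0$ and $p_1$. Take $P=tP_0+P_1$ and $L_l=tk(\partial_{\tau_l})+c\,\delta_{l0}$. Then $P$ has the form (\ref{poly}) with $q=tk_0$, and for a suitable constant $c$ both conditions (\ref{spec}) hold identically in $t$.

Here $\tilde\phi=P_0/(z-\la)$. Equation (\ref{eig}) is solved by $s=s_\phi$ for type I and by $s=\Pi(\la)s_\phi$ for type II. In both cases the residue theorem gives
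\begin{equation}\label{ks}
\ks s=-P_0(\la)s_\phi\,,
\end{equation}
which is nonzero exactly for type II. The separated solutions $t^{-1}\psi_t$ oscillate with the amplitude
\begin{equation}\label{amp}
(h-\la)^{-1}\pi s\in\cN_\la\,.
\end{equation}

\smallskip
\textit{Type III.} Let $\beta\neq0$ solve (\ref{quad}). Put $\la=a_\phi t/\beta$, $L_l=tk(\partial_{\tau_l})$ for $l>0$, and
$$
P=mz^n-\la m'z^{n-1}-\la t\phi(z)+\ep\alpha\Big(\frac3{2z}-\frac\la{2z^2}\Big)\,.
$$
This has the form (\ref{poly}). We solve the first condition in (\ref{spec}) for $m'$ and the second for $L_0$; each is linear in its unknown. The first gives $Dm-(D-2)m'-(D-4)\beta=O(1/t)$, that is, $m'=m-\beta-\theta+O(1/t)$. Consequently,
$$
P(\la)=\la^n\big(\theta+O(1/t)\big)\,,\qquad P(-\la)=(-\la)^n\big(2m-2\beta-\theta+O(1/t)\big)\,.
$$
Since $J(\la)=(-\la^2)^n\big(\Lambda-4L_0/\la+O(1/t)\big)$, the second condition and (\ref{quad}) give $L_0=tk(\xi)+O(1)$. Moreover $\Phi=t\phi+O(1)$. So we obtain a potential $\chi_t$ that oscillates with amplitude $s_\phi$. By (\ref{eta}), $(m-\Dir)\chi_t$ oscillates with amplitude $\theta s_\phi$. We normalize the separated solution as
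\begin{equation}\label{III-sol}
\psi_t=\Big(1-\frac{\beta}{a_\phi t}\,h\Big)^{-1}\cP\chi_t\,.
\end{equation}

The root $\beta=0$ occurs only if $\varkappa=0$. In that case we use (\ref{OY}) with $L_l=tk(\partial_{\tau_l})$ and $\Psi=\frac{Dm}{D-2}z^{n-1}+t\phi+\frac{\ep\alpha}{2z^2}$. The two statements about amplitudes and formula (\ref{III-sol}) remain true.

\subsection{Proof of Theorem \ref{compl}}
Let $\cL$ be a linear functional on $N$-jets at $o$ that annihilates all separated solutions. It suffices to show that $\cL$ annihilates every solution. Let $\ell(k)$ be its symbol of order $N$. We claim that $\ell(k)$ vanishes on $\cN(k)$.

Let $k$ be regular. The families of types I and II show that $\ell(k)$ annihilates the vectors (\ref{amp}). There are $2n-4+\ep$ of them for each $\phi$. For type III we have
\begin{equation}\label{exp}
0=\cL(\psi_t)=\cL(\cP\chi_t)+t^N\frac{\beta}{a_\phi}\,\ell(k)(hk\otimes s_\phi)+O(t^{N-1})\,.
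\end{equation}
The terms of order $t^{N+1}$ show that $\ell(k)$ annihilates $\pi s_\phi=k\otimes s_\phi$.

One more vector for each $\phi$ comes from the next order. The form $\ell(k)\pi$ vanishes on $\ker\ks$ for regular $k$, and hence for all null $k\neq0$ by analytic continuation. By Lemma \ref{div}(a), $\ell(k)\pi=-\ell'(k)\ks$ identically in $k$. Therefore
$$
\cL\circ\cP=\cL'\circ(m-\Dir)+\cL''
$$
for some functionals $\cL'$, $\cL''$ on $N$-jets of spinors, with symbols $\ell'$, $\ell''$. The terms of order $t^N$ in (\ref{exp}) now give
$$
\theta\,\ell'(k)s_\phi+\ell''(k)s_\phi+\frac\beta{a_\phi}\,\ell(k)(hk\otimes s_\phi)=0\,.
$$
This holds for both roots of (\ref{quad}), and the difference of the two relations does not contain $\ell''$. Writing $s_\phi=\ks\hat s_\phi$, we conclude that $\ell(k)$ annihilates
$$
v_\phi=hk\otimes s_\phi+\frac{2a_\phi}{D-2}\,\pi\hat s_\phi\,.
$$
This vector belongs to $\cN(k)$, by (\ref{sphi}) and the identity $\ks\pi=0$, valid for null $k$.

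We have found $(D-2)2^{n-1}$ vectors of $\cN(k)$ annihilated by $\ell(k)$: the vectors (\ref{amp}), $v_\phi$ and $k\otimes s_\phi$. Consider a linear relation between them. By Lemma \ref{indep}, the coefficients of the $v_\phi$ vanish, and the vectors (\ref{amp}) with any given $\la$ sum to zero separately. Since $(h-\la)^{-1}\pi$ is injective, the same relation holds between their spinors $s$. Applying $\ks$ and using (\ref{ks}), we see that the coefficients of type II vanish. Those of type I, and finally those of $k\otimes s_\phi$, vanish because the $s_\phi$ are independent. So our vectors form a basis of $\cN(k)$. This proves the claim for regular $k$, and by analytic continuation for all null $k\neq0$.

By Lemma \ref{div}(b), we can subtract from $\cL$ a linear combination of the derivatives of the left-hand sides of (\ref{RS}) at $o$ so as to remove its symbol of order $N$. This does not change the values of $\cL$ on solutions. Induction on $N$ completes the proof. \qed

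\appendix

\section{The spin connection in the principal frame}\label{A}

Here we prove Proposition \ref{conn}. The computation uses the totally null eigenspaces of $h$, whose integrability is due to Mason and Taghavi-Chabert \cite{MT}.

Differentiate $he_B=x_Be_B$ along $e_A$ and use (\ref{CKY}) and (\ref{xi}). For $B\neq\pm A$ the result is $(x_B-h)\nabla_Ae_B=e_A$. The same holds with $A$ and $B$ exchanged, and $[e_A,e_B]=0$. For $B=A\neq0$ we find that $\nabla_Ae_A$ is proportional to $e_A$; the factor vanishes because $\xi$ is Killing and $g(\xi,e_A)=1$. Thus
\begin{equation}\label{LC}
\nabla_Ae_B=\frac{e_B-e_A}{x_A-x_B}\quad(B\neq\pm A)\,,\qquad \nabla_Ae_A=0\quad(A\neq0)\,.
\end{equation}

Consider the nondegenerate bilinear form
$$
\langle\chi,\chi'\rangle=\sum_\sigma\frac{\prod_\mu\sigma_\mu\sqrt{X_\mu}}{\prod_{\mu<\nu}(z_\mu+z_\nu)}\,\chi(\sigma)\chi'(-\sigma)\,.
$$
Changing the summation variable by a flip shows that the adjoint of $\Gamma_\mu$ is $(-1)^n\Gamma_\mu$. The same sign occurs for $\Gamma_0$, and hence for all $\gamma^A$. So this is an invariant spinor form, and the spin connection is the unique connection compatible with it and with Clifford multiplication.

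Fix $\sigma$ and put $A_\mu=\sigma_\mu\mu$. With the $z_\mu$ evaluated at this $\sigma$, define
$$
C=\gamma_{A_1}\cdots\gamma_{A_n}\prod_{\mu<\nu}(z_\mu-z_\nu)^{-1}\,.
$$
The $\gamma_{A_\mu}$ anticommute and square to zero, so (\ref{LC}) gives $\nabla_{A_\mu}C=0$. The spinor $C\chi$ has the single nonzero component
$$
(C\chi)(-\sigma)=\pm2^n\,\frac{\prod_{\mu<\nu}(z_\mu+z_\nu)}{\prod_\mu\sqrt{X_\mu}}\,\chi(\sigma)\,,
$$
whence $\langle\chi,C\chi\rangle=\pm2^n\chi(\sigma)^2$. Differentiating along $e_{A_\mu}$, we get $(\nabla_{A_\mu}\chi)(\sigma)=e_{A_\mu}\chi(\sigma)$. This is the first assertion of the proposition.

Let $A=\sigma_\mu\mu$. By (\ref{LC}) and the nullity of $e_{-A}$,
$$
\gamma^A\nabla_A\chi=\nabla_A(\gamma^A\chi)-\sum_{B\neq\pm A}\frac{\gamma^B\chi}{x_A-x_B}\,.
$$
Taking the component $\sigma$, we obtain
$$
\cD_\mu=E_\mu\Gamma_\mu-\sum_{\nu\neq\mu}\frac{\Gamma_\nu}{z_\mu-z_\nu}-\frac{\Gamma_0}{z_\mu}\,.
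$$
Moving $1/V_\mu$ to the left of $E_\mu$ gives the first formula in (\ref{Dmu}).

Finally, let $\ep=1$ and write $\nabla_0=e_0+\Omega$. The matrix $\Omega$ is traceless, since the coefficients of the bilinear form do not depend on $\tau_n$. By (\ref{LC}) it obeys $[\Omega,\gamma_B]=(\gamma_0-\gamma_B)/x_B$ for $B\neq0$. These $\gamma_B$ generate the full matrix algebra, so $\Omega$ is uniquely determined. Both conditions are satisfied by
$$
\Omega=\frac12\sum_\mu\frac{1+\gamma_0\Gamma_\mu}{z_\mu}\,.
$$
As $\Gamma_0\gamma_0=1$, this gives the second formula in (\ref{Dmu}).

\end{document}
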